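\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Common unfoldings of convex polyhedra via aperiodic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Galois separated convex polyhedra never have a common unfolding, which answers a question of Demaine and Kamata. The proof bounds the number of directions in which two gluings of one polygon have infinite orbits. We also show that a common unfolding of the cube and the regular tetrahedron must have an angle which is an irrational multiple of $\pi$, and that no unfolding of a Platonic solid along vertex-to-vertex geodesics folds into another Platonic solid.
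\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}

This paper concerns obstructions to folding one polygon into two prescribed convex polyhedra.

Cut the surface of a convex polyhedron along a tree which passes through all the vertices but need not follow the edges. If the result develops onto a simple polygon in the plane, that polygon is called an unfolding. Two polyhedra with a common unfolding have the same area. Further necessary conditions are hard to find, since the cuts vary continuously and their number is not bounded. For instance, M.~Demaine, Hurtado and Pegg asked whether two distinct Platonic solids can have a common unfolding, see \cite[Chapter 25]{DO}.

The first negative results restricted the polygon. Horiyama and Uehara \cite{HU} checked that no edge unfolding of another Platonic solid folds into the regular tetrahedron. The paper \cite{ADKU} bounds from below the number of corners of a common unfolding for certain pairs of doubly covered triangles. In the opposite direction, the cube has common unfoldings with tetrahedra which are very nearly regular \cite{SHU}.

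\subsection{Galois separated pairs}

The first pairs with no common unfolding at all were found by Demaine and Kamata \cite{DK}. Let $Q_0,Q_1$ be convex polyhedra with vertex sets $V_0,V_1$. Write $\kappa_v$ for the curvature at a vertex $v$, put $z_v=e^{i\kappa_v}$, and let $F\subset\C$ be the field generated by the $z_v$ for $v\in V_0\sqcup V_1$.

\begin{defn}[\cite{DK}]
The pair $(Q_0,Q_1)$ is \textit{Galois separated} if there are a field embedding $\sigma\colon F\rightarrow\C$ and real numbers $\theta_v$ with $\sigma(z_v)=e^{i\theta_v}$, such that the $\theta_v$ for $v\in V_0$ are positive with sum $2\pi$ and the $\theta_v$ for $v\in V_1$ are negative with sum $-2\pi$.
\end{defn}

They call the pair \textit{generic} if $V_0\sqcup V_1$ has no partition into three nonempty sets on each of which the curvature from $Q_0$ and the curvature from $Q_1$ agree modulo $\pi$. Their main theorem says that a pair which is both generic and Galois separated has no common unfolding. Genericity ensures that the orbits of the vertices and branch points under the two gluings are finite, so that a common unfolding is described by one finite linear system. In \cite[Section 7]{DK} they ask whether a Galois separated pair can have a common unfolding.

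We show that it cannot (Theorem \ref{thm:separated}). The two gluings generate an interval exchange on the boundary of the polygon, and we study the sides on which it is not periodic. Each direction of such sides accounts for at least four infinite half-orbits of vertices and branch points. Galois separation allows at most four in total, so there is at most one such direction. A single direction does no harm: there is an $F$-linear map $\C\rightarrow F$ which keeps the lines of that direction straight, and it takes the place of the finite linear system.

\subsection{Platonic solids}

No pair containing a Platonic solid is Galois separated, but the last step still applies to Platonic pairs and turns the equality of areas into a norm equation. We deduce that if one of two distinct Platonic solids is the cube or the dodecahedron, then every common unfolding has an angle which is not a rational multiple of $\pi$. For all ten pairs we exclude the unfoldings obtained by cutting one of the solids along geodesics from vertex to vertex. These statements are Theorem \ref{thm:platonic} and Corollary \ref{cor:platonic}, and they contain the result of \cite{HU}. We do not settle the Platonic problem for arbitrary polygons. The example at the end of the paper shows why the norm equation is not enough.

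\subsection{Conventions}

We follow \cite{DK}. A convex polyhedron $Q$ is a sphere with a flat metric having finitely many cone points of angle less than $2\pi$, called vertices. Doubly covered polygons are allowed. At a point $x$ which is not a vertex we set $\kappa_x=0$ and $z_x=1$. The curvatures add up to $4\pi$, so $\prod z_x=1$.

An unfolding of $Q$ is a simple polygon $P\subset\C$ with a continuous map $f\colon P\rightarrow Q$, such that $T=f(\partial P)$ is a finite piecewise geodesic tree containing the vertices and $f$ is a bijective local isometry from the interior of $P$ to $Q\setminus T$. We orient $\partial P$ counterclockwise and denote by $\alpha(p)\in(0,2\pi)$ the interior angle at $p\in\partial P$. The corners are the points where $\alpha(p)\neq\pi$.

A \textit{tour} of a tree is a closed walk which traverses each edge once in each direction. The map $f\colon\partial P\rightarrow T$ is a unit speed tour. A point $x\in T$ has $\deg x$ preimages, called its \textit{occurrences}, and their angles add up to $2\pi-\kappa_x$ \cite[Lemma 3.4]{DK}. Equivalently,
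\begin{equation}
\sum_{f(p)=x}(\pi-\alpha(p))=\kappa_x-\pi(2-\deg x).
\label{eq:turning}
\end{equation}
A \textit{node} of $T$ is a vertex of $Q$ or a point of degree different from 2. Since $\alpha<2\pi$, every leaf is a vertex. Hence a node which is not a vertex has degree at least 3.

\subsection{Structure of the paper}

Section 1 recalls the gluing equations and the sign of their area from \cite{DK}, with proofs. In section 2 we analyze the infinite orbits of a pair of gluings. Section 3 constructs solutions of the gluing equations over a subfield of $\C$. Galois separated pairs are treated in section 4 and Platonic solids in section 5.

\section{Area of an unfolding}

\subsection{Gluing equations}

Let $T$ be a finite combinatorial tree whose points $x$ carry weights $z_x\in U(1)$ with product 1, and fix a tour of $T$. Suppose that a complex number $\zeta_j$ is assigned to each visit of the tour, so that each step has a vector $v_j=\zeta_j-\zeta_{j-1}$. For an edge $e$ let $c_e$ be the product of the weights in the subtree which is visited between the two traversals of $e$.

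\begin{defn}
The cyclic sequence $\zeta$ is a \textit{solution of the gluing equations} of $(T,z)$ if for every edge $e$ the vectors $v$ and $v'$ of its first and second traversals satisfy $v'=-c_ev$. Its \textit{area} is
\[\cA(\zeta)=\frac{1}{4i}\sum_j(\overline{\zeta}_j\zeta_{j+1}-\zeta_j\overline{\zeta}_{j+1}).\]
\end{defn}

The equations do not depend on the starting visit because $\prod z_x=1$.

\subsubsection{Example}
\label{sect:actual}

Let $(P,f)$ be an unfolding. Subdivide its tree at a finite set containing the nodes and the images of the corners, and use the weights $e^{i\kappa_x}$. The occurrences of the subdivision points form a solution with area $\area(P)$. Indeed, an edge $e$ corresponds to two segments of $\partial P$ of equal length. The sum of $2-\deg x$ over the subtree beyond $e$ is 1, so by \eqref{eq:turning} the boundary turns by $\sum\kappa_x-\pi$ between these segments, where $x$ runs over that subtree.

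\subsection{A central extension}

The next lemma is contained in \cite[Lemmas 5.2 and 5.3]{DK} and is related to Thurston's computation of the signature of the area form \cite{Th}. We phrase the argument in terms of a central extension of the group of plane motions.

\begin{lm}
Suppose that not all weights are equal to 1, and let $\zeta$ be a solution of the gluing equations.
\begin{enumerate}
\item The area $\cA(\zeta)$ depends only on the values of $\zeta$ at the visits of the points with $z_x\neq1$.
\item Write the weights different from 1 as $e^{i\theta_x}$. If all $\theta_x$ are positive with sum $2\pi$, then $\cA(\zeta)\leq0$. If all are negative with sum $-2\pi$, then $\cA(\zeta)\geq0$.
\end{enumerate}
\label{lm:area}
\end{lm}
\begin{proof}
Let $H=\C\times\R$ be the Heisenberg group with the product
\[(a,s)(b,t)=\Big(a+b,\ s+t+\frac12\im(\overline{a}b)\Big).\]
Put $\tau(a)=(a,0)$ and $G=H\rtimes U(1)$, where $z(a,s)z^{-1}=(za,s)$. The group $G$ acts on $\C$ by motions and its center $\R$ acts trivially. The rotation by $z$ about $m$ has the lift
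\[R(m,z)=\tau(m)z\tau(m)^{-1}=\Big((1-z)m,\ -\frac12|m|^2\im z\Big)\,z.\]

Start the tour at a point of weight different from 1 and translate so that $\zeta_0=0$. We form a word in $G$ by following the tour. At the first visit of $x$ we write $z_x$. At the $j$-th step we write $\tau(w_j)$, where $w_j=v_j/r_j$ and $r_j$ is the product of the weights written so far. Moving all weights to the right shows that the word is equal to $\prod_j\tau(v_j)=(0,\cA(\zeta))$. It also shows that each initial part of the word sends $0\in\C$ to the current value of $\zeta$.

By the gluing equations, the two traversals of an edge contribute mutually inverse letters. Let $g_x$ be the product of the letters $\tau(w_j)$ along the direct path from the starting point to $x$. It differs from some $\tau(m_x)$ by a central element, so $g_xz_xg_x^{-1}=R(m_x,z_x)$. By induction along the tour, the part of the word which precedes $z_x$ is equal to $\big(\prod_yR(m_y,z_y)\big)g_x$, where $y$ runs over the points visited earlier. The whole word is therefore
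\begin{equation}
\prod_xR(m_x,z_x)=(0,\cA(\zeta)),
\label{eq:product}
\end{equation}
with the factors ordered by first visits. Points of weight 1 contribute trivial factors. The value of $\zeta$ at the first visit of $x$ is the image of $m_x$ under the product of the preceding factors. So these values, for $z_x\neq1$, determine the nontrivial factors recursively. This proves (1).

For (2) we use the identity
\[R(m,e^{2i\phi})R(m',e^{2i\phi'})=R(m'',e^{2i(\phi+\phi')})\cdot\Big(0,\ -|m-m'|^2\frac{\sin\phi\sin\phi'}{\sin(\phi+\phi')}\Big),\]
where $\sin(\phi+\phi')\neq0$ and $m''$ is the center of the composite rotation. To check it, conjugate so that $m=0$. Then $|m''|^2=|m'|^2\sin^2\phi'/\sin^2(\phi+\phi')$, and the central factor is
\[-|m'|^2\sin\phi'\cos\phi'+|m'|^2\sin^2\phi'\cot(\phi+\phi'),\]
as stated.

Suppose that the $\theta_x$ are positive. We merge the nontrivial factors of \eqref{eq:product} one at a time, leaving out the last one. The partial sums of the angles lie in $(0,2\pi)$, so every central factor which appears is nonpositive. The two remaining rotations are mutually inverse as motions. Hence they have the same center and their lifts cancel. Thus $\cA(\zeta)\leq0$. If the $\theta_x$ are negative, the central factors are nonnegative.
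\end{proof}

\section{The matching diagram}

\subsection{Degrees and ends}

Let $S$ be a metric circle and let $f_s\colon S\rightarrow T_s$, $s=0,1$, be unit speed tours of finite metric trees.

\begin{defn}
The \textit{matching diagram} $B$ is the bipartite graph on the set $T_0\sqcup T_1$ which has, for each $p\in S$, an edge $p$ joining $f_0(p)$ to $f_1(p)$.
\end{defn}

This is the vertex matching diagram of \cite{DK}, and the count below comes from the proof of \cite[Theorem 3.6]{DK}. A point has the same degree in $B$ as in its tree, so all but finitely many points have degree 2. Consequently, a component $\Gamma$ of $B$ is a finite connected graph with finitely many half-infinite paths attached. We call these paths, considered up to finite initial parts, the \textit{ends} of $\Gamma$. Let $\rho(\Gamma)$ be their number and put
\[\delta(\Gamma)=\sum_{x\in\Gamma}(2-\deg x).\]
If the finite graph has $n$ points and $m\geq n-1$ edges, then $\delta(\Gamma)=2n-2m-\rho(\Gamma)$. Moreover, the sum of $2-\deg x$ over a tree is 2. Therefore,
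\begin{equation}
\delta(\Gamma)\leq2-\rho(\Gamma),\qquad\sum_\Gamma\delta(\Gamma)=4.
\label{eq:count}
\end{equation}

\subsection{Periodic points}

From now on $(P,f_0,f_1)$ is a common unfolding of $Q_0$ and $Q_1$, and $S=\partial P$. A component of $B$ is \textit{singular} if it contains a node of $T_0$ or $T_1$. There are finitely many singular components.

If $f_s(p)$ is not a node, we denote its other occurrence by $\iota_s(p)$. The map $\iota_s$ is an involution defined outside a finite set, and locally it is an orientation-reversing isometry of $S$. We have $\alpha(\iota_s(p))=2\pi-\alpha(p)$. So if a nonsingular component contains a corner, then all its edges are corners and it is finite.

Call $p\in S$ \textit{periodic} if its component is finite and nonsingular, and let $\Pi$ be the set of periodic points. The following fact is standard for interval exchanges.

\begin{lm}
The set $\Pi$ is a finite union of open arcs whose endpoints lie in singular components.
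\label{lm:periodic}
\end{lm}
\begin{proof}
Let $g_j$ be the $j$-fold alternating composite $\cdots\iota_0\iota_1\iota_0$. Suppose that $p\in\Pi$ lies on a cycle of length $2k$. Near $p$ the map $g_{2k}$ is an orientation-preserving isometry fixing $p$, so it is the identity. Hence $\Pi$ is open.

Let $J$ be the maximal arc of $\Pi$ containing $p$. All the $g_j$ are defined and locally isometric on $J$, so $g_{2k}$ is the identity on $J$. Extend $g_0,\dots,g_{2k}$ by continuity to an endpoint $q$ of $J$. Their values form a closed walk in $B$ through the edge $q$, and this walk does not turn back at any point which is not a node. It meets a node because $q\notin\Pi$. Thus $q$ lies on a finite path which begins and ends at nodes and contains no other nodes. There are only finitely many such paths.
\end{proof}

\subsection{Aperiodic directions}

Let $K\subset\C$ be a field containing $F$.

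\begin{defn}
A side of $P$ is \textit{aperiodic} if it meets the open set $S\setminus\overline{\Pi}$. The \textit{$K$-direction} of a side is the class of its vector in $\C^\times/K^\times\R^\times$.
\end{defn}

By the example in \ref{sect:actual}, the involutions $\iota_s$ preserve $K$-directions. The next lemma is modeled on the fact that a measured foliation of the sphere has at least four one-pronged singularities, which follows from the Euler--Poincar\'e formula \cite{FLP}.

\begin{lm}
Fix the $K$-direction of an aperiodic side. Let $U$ be the set of points of $S\setminus\overline{\Pi}$ which lie in the interior of a side with this $K$-direction. Then the singular components of $B$ have at least four distinct ends whose edges lie in $U$.
\label{lm:four}
\end{lm}
\begin{proof}
By Lemma \ref{lm:periodic}, the set $U$ is a nonempty finite union of open arcs, and it is invariant under $\iota_0$ and $\iota_1$ up to finitely many points. Its endpoints are corners or endpoints of arcs of $\Pi$. Let $D\subset T_0\sqcup T_1$ be the finite set consisting of the nodes and the images of the endpoints of $U$. A component of $B$ which meets $D$ is singular or finite.

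Subdivide $T_s$ at the points of $D$. The two open arcs of $S$ over an edge are either both contained in $U$ or both disjoint from it. Contract all edges of the second kind, and contract each component of $S\setminus U$ to a point. We obtain tours $f'_s\colon S'\rightarrow T'_s$ of two trees by the same circle. Let $B'$ be their matching diagram and $D'$ the image of $D$. The points of $B'$ outside $D'$ have degree 2. They are identified with the points of $B$ outside $D$ whose occurrences lie in $U$, and the edges at these points are the same in both diagrams.

We claim that $B'$ has no finite components. Suppose that $\Gamma'$ is one, and let $Z\subset S'$ be its set of edges. For small $t>0$ let $Z_t$ be the finite set of points of $S'$ at distance $t$ from $Z$. For each $s$, this is the full preimage of the set of points of $T'_s$ at distance $t$ from $\Gamma'\cap T'_s$, and the latter set avoids $D'$. Hence $Z_t\subset U$ is the set of edges of a union of finite nonsingular components of $B$. This contradicts $U\cap\Pi=\varnothing$.

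Now \eqref{eq:count} applied to $B'$ shows that $\delta\leq1$ for every component, so at least four components have $\delta=1$. Each of them is infinite and meets $D'$. It therefore contains a half-infinite path which starts in $D'$ and never returns to $D'$. Such a path has all its edges in $U$, and it is also a path in $B$ starting in $D$. Its component in $B$ is infinite and meets $D$, hence is singular. The four paths have no common edges, so they define distinct ends.
\end{proof}

\section{Descent to a subfield}

Let $K\subset\C$ be a field which contains $F$, is stable under complex conjugation and is not contained in $\R$. We are going to move the corners of $P$ into $K$ by a $K$-linear map. The use of discontinuous additive maps in dissection problems goes back to Dehn \cite{De}. The areas of the resulting polygons are values of the $J$-invariant of Kenyon and Smillie \cite{KS}.

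Choose a finite set $E\subset S$ which contains the corners, the occurrences of all nodes and the endpoints of the arcs of $\Pi$. Enlarge it so that, with each of its periodic points, it contains the whole cycle of that point. Put $E_s=f_s^{-1}(f_s(E))$ and subdivide $T_s$ at $f_s(E)$. The points of $E_s$ in their cyclic order solve the gluing equations of $T_s$. Note that in general $E_0\neq E_1$.

\begin{thm}
Suppose that all aperiodic sides of $P$ have the same $K$-direction. Then there is a $K$-linear map $\lambda\colon\C\rightarrow K$, such that $\zeta^s=(\lambda(p))_{p\in E_s}$ solves the gluing equations of $T_s$ for $s=0,1$ and
\[\cA(\zeta^0)=\cA(\zeta^1)>0.\]
\label{thm:descent}
\end{thm}
\begin{proof}
After rotating $P$ we may assume that each aperiodic side is parallel to an element of $K^\times$. Put $k=K\cap\R$ and choose a nonzero purely imaginary $\eta\in K$. Then $K=k\oplus k\eta$ and $\C=\R\oplus\R\eta$. Given a $k$-linear map $\ell\colon\R\rightarrow k$, define
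\[\lambda(x+y\eta)=\ell(x)+\ell(y)\eta,\qquad x,y\in\R.\]
This map is $K$-linear because $\eta^2\in k$. The gluing equations have coefficients in $F$, so $\zeta^s$ is a solution. For $w\in K$ we have $\lambda(p+w\R)\subset\lambda(p)+w\R$. Thus $\lambda$ maps each aperiodic side into a line.

Let $p\in E_s\setminus E$. It lies in the same component as a point of $E$, so by the choice of $E$ it is not periodic. It is also neither a corner nor an endpoint of an arc of $\Pi$. Hence $p$ lies in the interior of an aperiodic side. Its two neighbors in any subset of $E_s$ containing $E\cup\{p\}$ lie on the same side, so deleting $\lambda(p)$ does not change the area. Deleting all such points one at a time, we get
\[\cA(\zeta^0)=\cA\big((\lambda(p))_{p\in E}\big)=\cA(\zeta^1).\]

It remains to choose $\ell$. Take a basis of the $k$-span of the coordinates $x,y$ of the points of $E$. Send each basis element to a nearby rational number, and extend $k$-linearly to $\R$. In this way $\lambda(p)$ can be made arbitrarily close to $p$ for all $p\in E$. The common area is then close to $\area(P)>0$.
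\end{proof}

\section{Galois separated pairs}

\subsection{Counting the ends}

\begin{lm}
Suppose that $(Q_0,Q_1)$ is Galois separated. Then the singular components of the matching diagram of a common unfolding have at most four ends in total.
\label{lm:budget}
\end{lm}
\begin{proof}
Let $\Gamma$ be a singular component, and let $\delta_s$ be the sum of $2-\deg x$ over $\Gamma\cap T_s$. The sum of $\pi-\alpha(p)$ over the edges of $\Gamma$ has finitely many nonzero terms. As in \cite{DK}, we evaluate it by \eqref{eq:turning} using either tree and obtain
\[\sum_{v\in\Gamma\cap V_0}\kappa_v-\sum_{v\in\Gamma\cap V_1}\kappa_v=\pi(\delta_0-\delta_1).\]
Since $\delta(\Gamma)=\delta_0+\delta_1$, this gives
\[\prod_{v\in\Gamma\cap V_0}z_v\prod_{v\in\Gamma\cap V_1}z_v^{-1}=(-1)^{\delta(\Gamma)}.\]
Applying $\sigma$, we see that
\[w(\Gamma)=\frac1\pi\sum_{v\in\Gamma\cap(V_0\sqcup V_1)}|\theta_v|\]
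is a nonnegative integer of the same parity as $\delta(\Gamma)$.

We claim that $\delta(\Gamma)\leq w(\Gamma)$. If $w(\Gamma)=0$, then $\Gamma$ contains no vertex. Its nodes then have degree at least 3, so $\delta(\Gamma)<0$. If $w(\Gamma)\geq1$, the claim follows from $\delta(\Gamma)\leq2$ and the parity.

By Galois separation the numbers $w(\Gamma)$ add up to 4. By \eqref{eq:count} so do the numbers $\delta(\Gamma)$, since $\delta$ vanishes on nonsingular components. Therefore $\delta(\Gamma)=w(\Gamma)\geq1$ for every singular component, and
\[\rho(\Gamma)\leq2-w(\Gamma)\leq w(\Gamma).\]
Summing over $\Gamma$ proves the lemma.
\end{proof}

\subsection{Comparing the signs}

We can now answer the question of Demaine and Kamata.

\begin{thm}
A Galois separated pair of convex polyhedra has no common unfolding.
\label{thm:separated}
\end{thm}
\begin{proof}
We have $\overline{z}_v=z_v^{-1}$ and $|\sigma(z_v)|=1$. So $F$ is stable under complex conjugation and $\sigma$ commutes with it. The field $F$ is not real: otherwise all curvatures would be equal to $\pi$, and $Q_0$ would have four vertices with $\theta_v\geq\pi$.

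Suppose that $P$ is a common unfolding. The sets $U$ of Lemma \ref{lm:four} attached to different $F$-directions are disjoint, so two $F$-directions of aperiodic sides would give eight ends. By Lemma \ref{lm:budget} there is at most one. Theorem \ref{thm:descent} with $K=F$ now provides solutions $\zeta^0,\zeta^1$ with entries in $F$ and with the same area $A>0$.

The sequence $\sigma(\zeta^s)$ solves the gluing equations of $T_s$ with the weights $\sigma(z_x)$. The formula for the area shows that $iA\in F$ and
\[\cA(\sigma(\zeta^0))=-i\sigma(iA)=\cA(\sigma(\zeta^1)).\]
By Lemma \ref{lm:area} the left-hand side is nonpositive and the right-hand side is nonnegative. Hence $\sigma(iA)=0$, which is impossible since $\sigma$ is injective.
\end{proof}

\subsubsection{Example}

Let $Q_0$ and $Q_1$ be doubly covered triangles whose angles are multiples of $\pi/m$ and of $\pi/n$ respectively, where $\gcd(m,n)\leq2$. An angle $\beta$ of a triangle gives a vertex with $z_v=e^{-2i\beta}$. Choose an integer $r$ with $r\equiv-1\pmod m$ and $r\equiv1\pmod n$, and let $\sigma$ raise the $z_v$ to the $r$-th power. We may take $\theta_v=2\beta$ on $Q_0$ and $\theta_v=-2\beta$ on $Q_1$. So the pair is Galois separated and has no common unfolding.

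For $m=4$ and $n=6$ this applies to the triangles with angles $(\frac\pi2,\frac\pi4,\frac\pi4)$ and $(\frac\pi2,\frac\pi3,\frac\pi6)$. Both right angles give vertices of curvature $\pi$. Thus the pair is not generic, and the theorem of \cite{DK} does not cover it.

\section{Platonic solids}

\subsection{A norm equation}

To each Platonic solid we attach a field and a number $c$, its area when the edges have length 1:
\[
\begin{array}{c|ccccc}
&\text{tetrahedron}&\text{octahedron}&\text{icosahedron}&\text{cube}&\text{dodecahedron}\\ \hline
\text{field}&\Q(\sqrt{-3})&\Q(\sqrt{-3})&\Q(\sqrt{-3})&\Q(i)&\Q(e^{2\pi i/5})\\
c&\sqrt3&2\sqrt3&5\sqrt3&6&15\cot\frac\pi5
\end{array}
\]
In each case the field contains $ic$, the numbers $z_v$, and $e^{i\beta}$ for the angle $\beta$ of a face.

Let $P$ be a common unfolding of Platonic solids $Q_0,Q_1$ with fields $K_0,K_1$ and numbers $c_0,c_1$.

\begin{lm}
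Let $K\subset\C$ be a field which contains $K_0K_1$ and is stable under complex conjugation. If all aperiodic sides of $P$ have the same $K$-direction, then $c_0/c_1=|w|^2$ for some $w\in K^\times$.
\label{lm:norm}
\end{lm}
\begin{proof}
Fix an interior point of $P$ which is mapped to the interior of a face of $Q_s$. Develop this face into $\C$ using the local inverse of $f_s$, and let $o$ be a vertex and $a_s$ an edge vector of the developed face. Then $\area(P)=c_s|a_s|^2$.

Join the chosen point to an occurrence of a vertex by a polygonal path through the interior of $P$, and develop the faces crossed by its image. We get a chain of regular polygons in which consecutive ones share an edge, and the occurrence is a vertex of the last one. Hence all occurrences of vertices of $Q_s$ lie in $o+K_sa_s$.

Let $\lambda$ be the map from Theorem \ref{thm:descent}. On $o+K_sa_s$ it agrees with the complex affine map
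\[p\mapsto\lambda(o)+\frac{\lambda(a_s)}{a_s}(p-o).\]
The image of $E_s$ under the affine map is a solution of the gluing equations with area $|\lambda(a_s)/a_s|^2\area(P)$. By the first part of Lemma \ref{lm:area} it has the same area as $\zeta^s$. Therefore,
\[c_0|\lambda(a_0)|^2=\cA(\zeta^0)=\cA(\zeta^1)=c_1|\lambda(a_1)|^2>0,\]
and we take $w=\lambda(a_1)/\lambda(a_0)$.
\end{proof}

\subsection{Angles of a common unfolding}

\begin{thm}
A common unfolding of two distinct Platonic solids has an angle $\alpha$ with $e^{2i\alpha}\notin K_0K_1$. If one of the solids is the cube or the dodecahedron, it has an angle $\alpha$ such that $e^{2i\alpha}$ lies in no cyclotomic field.
\label{thm:platonic}
\end{thm}
\begin{proof}
If one of the solids is the cube or the dodecahedron, let $K$ be the union of all cyclotomic fields. Otherwise let $K=K_0K_1=\Q(\sqrt{-3})$. Suppose that $e^{2i\alpha}\in K$ for every angle $\alpha$ of $P$. Then $e^{i\alpha}\in K^\times\R^\times$. Indeed, $1+e^{2i\alpha}=2e^{i\alpha}\cos\alpha$, and when $\cos\alpha=0$ we use a purely imaginary element of $K$. So all sides have the same $K$-direction, and Lemma \ref{lm:norm} gives $c_0/c_1=|w|^2$ with $w\in K^\times$.

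In the first case $K_0$ and $K_1$ are cyclotomic fields with coprime conductors. Hence there is an automorphism $\sigma$ of $K$ which is the identity on $K_0$ and complex conjugation on $K_1$. It commutes with complex conjugation because $K$ is abelian over $\Q$. We get
\[|\sigma(w)|^2=\frac{\sigma(ic_0)}{\sigma(ic_1)}=-\frac{c_0}{c_1}<0,\]
a contradiction.

In the second case $c_0/c_1$ or its inverse is $2$, $5$ or $5/2$. The primes 2 and 5 are inert in $\Q(\sqrt{-3})$, so they occur to even powers in every norm. This is again a contradiction.
\end{proof}

\begin{cor}
\begin{enumerate}
\item No polygon whose angles are rational multiples of $\pi$ is a common unfolding of the cube and another Platonic solid, or of the dodecahedron and another Platonic solid.
\item Suppose that a Platonic solid is unfolded along a tree whose edges are geodesic segments joining vertices. Then the resulting polygon is not an unfolding of a different Platonic solid. In particular, this holds for edge unfoldings.
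\end{enumerate}
\label{cor:platonic}
\end{cor}
\begin{proof}
In the first part all the numbers $e^{2i\alpha}$ would be roots of unity. In the second part, call the unfolded solid $Q_0$. Every corner of the polygon is an occurrence of one of its vertices. As in the proof of Lemma \ref{lm:norm}, the vectors of all sides then lie in $K_0a_0$. Hence $e^{2i\alpha}\in K_0$ for every angle $\alpha$. Both cases contradict Theorem \ref{thm:platonic}.
\end{proof}

The same argument shows that a common unfolding of distinct Platonic solids, if there is one, has aperiodic sides in at least two $K_0K_1$-directions. By Lemma \ref{lm:four} its singular components have at least eight ends. In particular, it cannot be found by a construction which closes up the orbits of all nodes in finitely many steps.

\subsubsection{Example}

The assumption on directions in Theorem \ref{thm:descent} cannot be dropped. Let $2a^2=\sqrt3\,b^2$, and let $P$ be a parallelogram of area $2a^2$ with sides of lengths $2a$ and $2b$. Gluing the sides of length $2b$ by a translation gives a cylinder of circumference $2a$ and height $a$. Folding its two boundary circles at aligned points gives the doubly covered square of side $a$. Gluing the other pair of sides gives a cylinder of circumference $2b$ and height $\sqrt3\,b/2$. Folding its boundary circles at points offset by $b/2$ gives the regular tetrahedron with edge $b$.

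So these two polyhedra have a common unfolding. The proof of Lemma \ref{lm:norm} applies to the doubly covered square with the field $\Q(i)$ and $c=2$, and the ratio $2/\sqrt3$ is not of the form $|w|^2$ with $w$ cyclotomic. Hence this unfolding has aperiodic sides in two different directions. To settle the Platonic problem one has to decide whether the same can happen for two Platonic solids, for instance with the cube in place of the doubly covered square.

\end{document}
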